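\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}{\mathbb{P}}

\title{An elementary proof of the limit formula\\ for the Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\bm{k}=(k_1,\dots,k_s)$, let $F(n;\bm{k})$ be the largest number of ways in which the edges of an $n$-vertex graph can be coloured with $1,\dots,s$ so that no colour $c$ contains a clique of order $k_c$. Pikhurko, Staden and Yilma used the Regularity Lemma to show that $\log_2F(n;\bm{k})/\binom n2$ converges to the value of a finite optimisation problem.

We give a short self-contained proof that needs neither regularity, containers nor entropy. We assign lists of colours to the edges and maximise the number of colourings, with a small penalty for each list entry. The AM--GM inequality and one union bound then show that some maximiser is, apart from a few vertices, a blow-up of a feasible solution. The argument has a polynomial rate of convergence, and also gives their stability theorem for complete multipartite graphs.
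\end{abstract}

\section{Introduction and results}

Fix a sequence $\bm{k}=(k_1,\dots,k_s)$ of integers, each at least $2$, and write $[s]:=\{1,\dots,s\}$. A colouring $\sigma:E(G)\to[s]$ of a graph $G$ is \emph{valid} if there is no $c\in[s]$ for which $\sigma^{-1}(c)$ contains $K_{k_c}$. Let $F(G;\bm{k})$ count the valid colourings of $G$, and let $F(n;\bm{k})$ be its largest value over graphs of order $n$. We put $k:=\max_c k_c$ and denote by $R$ the Ramsey number of $\bm{k}$, the least order of a complete graph with no valid colouring. Logarithms are to base $2$, and implied constants depend only on $\bm{k}$.

\subsection{Previous work}

Erd\H{o}s and Rothschild~\cite{E} asked for the value of $F(n;(k,\dots,k))$ in 1974. For two or three colours and large $n$, the Tur\'an graph with $k-1$ parts is extremal. This is due to Yuster~\cite{Y} for $\bm{k}=(3,3)$ and to Alon, Balogh, Keevash and Sudakov~\cite{ABKS} in general. With more colours that graph is no longer extremal, and only a few cases have been solved; see~\cite{Bot,PS2,PY}.

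The main theorem of Pikhurko, Staden and Yilma~\cite{PSY} reduces the asymptotics of $\log F(n;\bm{k})$, for every $\bm{k}$, to a finite optimisation problem. It underlies the stability and exact results of Pikhurko and Staden~\cite{PS1,PS2}, and the framework was extended to other forbidden colour patterns by Gupta, Pehova, Powierski and Staden~\cite{GPPS}. The proof in~\cite{PSY} symmetrises the graph, applies the multicolour Regularity Lemma to each colouring, refines the resulting partition and averages over transversals. A second proof, based on an argument of the authors of~\cite{ABKS}, is sketched in~\cite[Section~5]{PSY}. It applies the Regularity Lemma first and symmetrises afterwards.

The established alternative to regularity is the hypergraph container method~\cite{BMS,ST}, whose basic lemma now has short proofs~\cite{CS,NP}. It was applied to cases of this problem by H\`an and Jim\'enez~\cite{HJ} and by Botler et al.~\cite{Bot}, and to general counting problems for colourings by Falgas-Ravry, O'Connell and Uzzell~\cite{FOU}. For entropy approaches to related counting problems, see~\cite{KMPS,S}.

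\subsection{New results}

We give a new proof of the main theorem of~\cite{PSY}, which is Theorem~\ref{main} below. The other two theorems of that paper follow from the same two lemmas, so we prove them as well. The first concerns the shape of extremal graphs.

\begin{theorem}[\cite{PSY}]\label{partite}
For each $n$, some complete multipartite graph $G$ of order $n$ satisfies $F(G;\bm{k})=F(n;\bm{k})$.
\end{theorem}

To state the optimisation problem, let $\Delta^r:=\{\bm\alpha\in[0,1]^r:\sum_i\alpha_i=1\}$. For $t\in\{0,1,2\}$, let $\Phi_t(r)$ consist of the maps $\phi:\binom{[r]}2\to2^{[s]}$ whose values all have size at least $t$ and for which the graph $\{ij:c\in\phi(ij)\}$ is $K_{k_c}$-free for each $c\in[s]$.

\medskip\noindent
\textbf{Problem $Q_t$.} \emph{Find the maximum $Q_t(\bm{k})$ of
\[
q(r,\phi,\bm\alpha):=2\sum_{i<j,\ \phi(ij)\ne\emptyset}\alpha_i\alpha_j\log|\phi(ij)|
\]
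subject to $1\le r<R$, $\phi\in\Phi_t(r)$ and $\bm\alpha\in\Delta^r$.}
\medskip

The maximum exists by compactness, and a triple attaining it is \emph{$Q_t$-optimal}. Clearly $Q_2(\bm{k})\le Q_1(\bm{k})\le Q_0(\bm{k})$. The easy half of the main theorem is the following construction.

\begin{lemma}[\cite{PSY}]\label{lower}
We have $\log F(n;\bm{k})\ge Q_0(\bm{k})n^2/2-O(n)$.
\end{lemma}

\begin{proof}
Given a $Q_0$-optimal triple $(r,\phi,\bm\alpha)$, split $n$ vertices into sets $V_i$ of size $\alpha_in+O(1)$. Join $V_i$ completely to $V_j$ when $\phi(ij)\ne\emptyset$, and colour these edges freely from $\phi(ij)$. A clique of colour $c$ projects to a clique of the same order in $\{ij:c\in\phi(ij)\}$. So all these $2^{Q_0(\bm{k})n^2/2+O(n)}$ colourings are valid.
\end{proof}

\begin{theorem}\label{main}
The numbers $Q_0(\bm{k})$, $Q_1(\bm{k})$ and $Q_2(\bm{k})$ have a common value $Q(\bm{k})$, and
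\[
\log F(n;\bm{k})=Q(\bm{k})\binom n2+O\bigl(n^{2-1/k}\log n\bigr).
\]
\end{theorem}

In~\cite{PSY} the error term is $o(n^2)$. The last result describes the complete multipartite graphs that are nearly extremal.

\begin{theorem}[\cite{PSY}]\label{stab}
Given $\delta>0$, one can choose $\eta>0$ and $n_0$ with the following property. Let $G$ be a complete multipartite graph on $n\ge n_0$ vertices, with non-empty parts of sizes $\alpha_1n,\dots,\alpha_rn$. If $\log F(G;\bm{k})\ge(Q(\bm{k})-\eta)n^2/2$, then $\|\bm\alpha-\bm\alpha'\|_1\le\delta$ for some $Q_1$-optimal triple $(r,\phi,\bm\alpha')$.
\end{theorem}

Regularity and containers both cover all valid colourings by a collection of approximate templates. We instead select a single assignment of lists of colours, by maximising a penalised count. The penalty is a product over edges, so symmetrisation still applies and lets us take the maximiser to be a blow-up. The penalty also makes it profitable to delete a colour from a set of lists where it often goes unused. This rules out forbidden cliques among the large parts of the blow-up.

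Section~\ref{secsym} treats symmetrisation and proves Theorem~\ref{partite}. Section~\ref{secclique} contains the lemma on cliques, and Section~\ref{secproofs} deduces Theorems~\ref{main} and~\ref{stab}. In Section~\ref{secconc} we compare the proof with the earlier ones. No cited result is used in any proof.

\section{Symmetrisation and list assignments}\label{secsym}

Fix a set $V$ of $n$ vertices and a real $\lambda\in(0,1]$. An \emph{assignment} $L$ gives every unordered pair $xy$ of vertices a \emph{list} $L(xy)\subseteq[s]$, with the convention that $L(xx)=\emptyset$. The pairs with non-empty lists form a graph $G_L$. An \emph{$L$-colouring} is a valid colouring of $G_L$ in which each edge receives a colour from its list. Let $N(L)$ be the number of $L$-colourings, and define the \emph{weight} of $L$ by
\[
W(L):=\lambda^{\|L\|}N(L),\qquad\text{where }\ \|L\|:=\sum_{e\in\binom V2}|L(e)|.
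\]

Let $A$ be an independent set of $G_L$ and let $a\in A$. \emph{Cloning $a$ over $A$} produces the assignment $L^a(xy):=L(\pi(x)\pi(y))$, where $\pi$ sends $A$ to $a$ and fixes all other vertices. A non-empty family of assignments is \emph{closed} if it is preserved by cloning and by replacing a list with a non-empty subset of it. For Theorems~\ref{partite} and~\ref{main}, we need only the family of all assignments.

We call $L$ the \emph{blow-up} of $\phi:\binom{[r]}2\to2^{[s]}\setminus\{\emptyset\}$ with parts $V_1,\dots,V_r$ if $G_L$ is complete multipartite with these non-empty parts and $L(xy)=\phi(ij)$ whenever $x\in V_i$, $y\in V_j$ and $i\ne j$.

The next lemma is a weighted list version of Zykov's symmetrisation~\cite{Z}, which was applied to numbers of colourings in~\cite{PSY} and by Benevides, Hoppen and Sampaio~\cite{BHS}.

\begin{lemma}\label{sym}
In every closed family, some member of maximum weight is a blow-up.
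\end{lemma}

\begin{proof}
Call $x$ and $y$ \emph{twins} if $L(xz)=L(yz)$ for all $z\in V$. This is an equivalence relation, its classes are independent, and $L$ is constant between any two classes. Among the members of maximum weight, choose $L$ with the fewest classes. If $L$ is not a blow-up, then the union $A$ of some two classes is independent.

Let $L_0$ be the restriction of $L$ to $V\setminus A$. For an $L_0$-colouring $\tau$ and $a\in A$, let $w_a(\tau)$ be $\lambda^{\sum_x|L(ax)|}$ times the number of valid extensions of $\tau$ to the edges at $a$, using their lists. A clique has at most one vertex in $A$, so extensions at different vertices of $A$ can be combined freely. By the AM--GM inequality,
\[
W(L)=\lambda^{\|L_0\|}\sum_\tau\prod_{a\in A}w_a(\tau)
\le\frac1{|A|}\sum_{a\in A}\lambda^{\|L_0\|}\sum_\tau w_a(\tau)^{|A|}
=\frac1{|A|}\sum_{a\in A}W(L^a).
\]
Thus some $L^a$ also has maximum weight. In $L^a$ all vertices of $A$ are twins, and twins outside $A$ remain twins. So $L^a$ has fewer classes than $L$, a contradiction.
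\end{proof}

\begin{proof}[Proof of Theorem~\ref{partite}]
We have $N(L)\le F(G_L;\bm{k})$, with equality if every non-empty list is $[s]$. Hence
\begin{equation}\label{maxN}
F(n;\bm{k})=\max_L N(L).
\end{equation}
By Lemma~\ref{sym} with $\lambda=1$, a blow-up $L$ attains this maximum. Take $G=G_L$.
\end{proof}

\section{A lemma on cliques}\label{secclique}

From now on, let $n\ge2$ and
\[
b:=\lceil n^{1/k}\rceil,\qquad m:=b^{k-1},\qquad \lambda:=n^{-(k+2)/(b-1)}.
\]
A set of vertices is \emph{large} if it has at least $m$ elements, and \emph{small} otherwise. A \emph{transversal $c$-clique} of some disjoint sets consists of one vertex from each set, with all edges between these vertices coloured $c$.

\begin{lemma}\label{clique}
Let $L$ have maximum weight in a closed family, with $N(L)>0$, and let $c\in[s]$. Let $X_1,\dots,X_p$ be disjoint large sets, where $p\le k$, such that $c\in L(xy)$ whenever $x$ and $y$ lie in different sets $X_i$. Then $X_1,\dots,X_p$ have a transversal $c$-clique in some $L$-colouring.
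\end{lemma}

The proof joins two familiar ideas. Inequality~\eqref{spread} below says that the edges not coloured $c$ form a \emph{spread} random set. Obtaining spreadness from an extremal choice is a device known from work on sunflowers and spread approximations~\cite{ALWZ,KZ}. The other idea is the greedy argument that finds a sparse piece in a clique-free graph, as in Erd\H{o}s and Hajnal~\cite{EH}.

\begin{proof}
We may assume that $p\ge2$. Let $\sigma$ be a uniformly random $L$-colouring. For every set $D$ of edges between different sets $X_i$, we have
\begin{equation}\label{spread}
\pr(\text{no edge of $D$ has colour $c$})\le\lambda^{|D|}.
\end{equation}
Indeed, the probability is zero if some edge of $D$ has list $\{c\}$. Otherwise, deleting $c$ from the lists on $D$ gives a member $L'$ of the family, and the probability equals $N(L')/N(L)=\lambda^{|D|}W(L')/W(L)\le\lambda^{|D|}$.

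Suppose that the lemma fails. Given $\sigma$, take the least $\ell\ge1$ for which there are sets $A_1,\dots,A_\ell$ of size $b^{\ell-1}$, lying in distinct sets $X_i$, with no transversal $c$-clique. The value $p$ qualifies and the value $1$ does not, so $2\le\ell\le p$. Put $d=d_\ell:=b^{\ell-2}$, so that each $A_j$ has size $bd$.

Every $v\in A_1$ has fewer than $d$ neighbours of colour $c$ in some set $A_{j(v)}$ with $j(v)\ge2$. Otherwise we could choose $d$ such neighbours in each of $A_2,\dots,A_\ell$, find a transversal $c$-clique of the chosen sets by the minimality of $\ell$, and add $v$ to it. Let $T_v\subseteq A_{j(v)}$ be a set of size $d$ containing all the colour-$c$ neighbours of $v$ in $A_{j(v)}$. Then colour $c$ is absent from
\[
D:=\{vw:\ v\in A_1,\ w\in A_{j(v)}\setminus T_v\},\qquad\text{and}\qquad |D|=(b-1)bd^2.
\]

The set $D$ is determined by writing down $A_1,\dots,A_\ell$ and then the sets $T_v$ in order. This is a sequence of $\ell bd+bd^2\le(k+1)bd^2$ vertices. So, for each $\ell$, at most $n^{(k+1)bd^2}$ sets $D$ arise as $\sigma$ varies. By~\eqref{spread} and the union bound,
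\[
1\le\sum_{\ell=2}^p\bigl(n^{k+1}\lambda^{b-1}\bigr)^{bd_\ell^2}=\sum_{\ell=2}^p n^{-bd_\ell^2}\le\frac p{n^2}<1,
\]
where we used $b\ge2$ and $p\le n$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{stab}}\label{secproofs}

Both proofs use the fact that the penalty costs little. If $L$ has maximum weight in a family, then every member $L'$ satisfies
\begin{equation}\label{cost}
N(L')\le\lambda^{-sn^2}W(L')\le\lambda^{-sn^2}W(L)\le\lambda^{-sn^2}\prod_{e\in E(G_L)}|L(e)|.
\end{equation}
Also, a complete multipartite graph with a valid colouring has fewer than $R$ parts, so at most $Rmn$ of its edges meet a small part. The total error will be
\[
g(n):=sn^2\log(1/\lambda)+Rmn\log s=O\bigl(n^{2-1/k}\log n\bigr).
\]

\subsection{Proof of Theorem~\ref{main}}

Let $n$ be large enough that $n>Rm$. By Lemma~\ref{sym}, the maximum weight over all assignments is attained by a blow-up $L$ of some $\phi$, with parts $V_1,\dots,V_r$. The assignment with all lists empty has weight $1$, so $N(L)>0$ and $r<R$. No list of $L$ has size $1$, because emptying it would reduce $\|L\|$ without reducing $N(L)$.

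Let $V_1,\dots,V_h$ be the large parts, and let $n'>0$ be their total size. Let $\psi$ be the restriction of $\phi$ to $\binom{[h]}2$. Since $L$-colourings are valid, Lemma~\ref{clique} shows that $\{ij:c\in\psi(ij)\}$ is $K_{k_c}$-free for each $c$. Thus $\psi\in\Phi_2(h)$. With $\alpha_i:=|V_i|/n'$, we have
\[
\sum_{1\le i<j\le h}|V_i||V_j|\log|\phi(ij)|=q(h,\psi,\bm\alpha)\frac{(n')^2}2\le Q_2(\bm{k})\frac{n^2}2.
\]
At most $Rmn$ edges of $G_L$ are not counted in this sum. So~\eqref{maxN} and~\eqref{cost} give
\[
\log F(n;\bm{k})\le Q_2(\bm{k})\frac{n^2}2+g(n).
\]
Comparing this with Lemma~\ref{lower} as $n\to\infty$ gives $Q_0(\bm{k})\le Q_2(\bm{k})$. Hence the three maxima coincide, and the two bounds prove the theorem.\hfill$\square$

\subsection{Proof of Theorem~\ref{stab}}

Here the feasible solution has to include the small parts too. We arrange this by fixing the colours on the edges that meet them.

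\begin{claim}\label{fixed}
Let $G$ be complete multipartite, with non-empty parts $V_1,\dots,V_r$ of sizes $\alpha_1n,\dots,\alpha_rn$. If $F(G;\bm{k})>0$, then $r<R$ and some $\phi\in\Phi_1(r)$ satisfies
\[
\log F(G;\bm{k})\le q(r,\phi,\bm\alpha)\frac{n^2}2+g(n).
\]
\end{claim}

\begin{proof}
We have already noted that $r<R$. Let $\cL$ consist of the assignments $L$ with $G_L=G$ in which every edge meeting a small part has a list of size $1$. An independent set of $G$ lies in one part, so $\cL$ is closed. At most $s^{Rmn}$ members of $\cL$ have the list $[s]$ on all edges between large parts, and together they account for all valid colourings of $G$. Hence
\[
F(G;\bm{k})\le s^{Rmn}\max_{L'\in\cL}N(L').
\]
By Lemma~\ref{sym}, some $L\in\cL$ of maximum weight is the blow-up of a map $\phi$. Its parts are $V_1,\dots,V_r$, and $N(L)>0$. The stated inequality now follows from~\eqref{cost}.

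It remains to check that $\phi\in\Phi_1(r)$. Its values are non-empty. Suppose that a colour $c$ lies in all lists between some $k_c$ parts. By Lemma~\ref{clique}, the large ones among these parts have a transversal $c$-clique in some $L$-colouring. Add one vertex from each of the small ones. Every new edge has list $\{c\}$, so we obtain a $K_{k_c}$ of colour $c$ in a valid colouring, a contradiction.
\end{proof}

For $r<R$ and $\phi\in\Phi_1(r)$, let $B_{r,\phi}$ be the set of $\bm\beta\in\Delta^r$ such that $\|\bm\beta-\bm\alpha'\|_1\ge\delta$ whenever $(r,\phi,\bm\alpha')$ is $Q_1$-optimal. This set is compact, and the continuous function $q(r,\phi,\cdot)$ is less than $Q(\bm{k})$ on it. There are finitely many pairs $(r,\phi)$, so for some $\eta>0$ we have $q(r,\phi,\cdot)<Q(\bm{k})-2\eta$ on every $B_{r,\phi}$. Choose $n_0\ge2$ such that $g(n)\le\eta n^2/2$ for $n\ge n_0$.

For $G$ as in the theorem, Claim~\ref{fixed} gives $\phi\in\Phi_1(r)$ with $q(r,\phi,\bm\alpha)\ge Q(\bm{k})-2\eta$. Thus $\bm\alpha\notin B_{r,\phi}$, which is the required conclusion.\hfill$\square$

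\section{Concluding remarks}\label{secconc}

A proof of the upper bound in Theorem~\ref{main} by regularity or containers has three tasks. It must construct and count templates that cover the valid colourings. It must obtain templates with no forbidden clique, by cleaning and the Embedding Lemma in the first case, or by a removal or supersaturation argument in the second. Finally, it must reach fewer than $R$ parts, by symmetrisation. Using a short proof of the container lemma shortens only the first task.

In the present proof the first task is replaced by the one-line inequality~\eqref{cost}, as there is only one template. Symmetrisation is applied to the lists along with the graph, so a single forbidden clique among the large parts already yields a complete blow-up of that clique. This is why the union bound of Lemma~\ref{clique} suffices for the second task, and why templates with few forbidden cliques never have to be considered.

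The price is that we learn about one assignment only. The argument does not describe the typical valid colouring, nor the nearly extremal graphs that are not complete multipartite; for these questions see~\cite{PS1}. We have also not tried to optimise the error term, and the argument does not decide whether it can be reduced to $O(n)$ for every $\bm{k}$.

\end{document}
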